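\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\fq}{f^{\mathbf q}}
\newcommand{\fa}{f^{\mathbf a}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the quenched--annealed gap for the discrete\\
Gaussian Free Field with disordered pinning on $\Z^d$, $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete Gaussian Free Field on $\Z^d$, $d\geq2$, with
i.i.d.\ square-well pinning. Coquille and Mi\l{}o\'s showed that a positive
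annealed free energy always strictly exceeds the quenched one, and they
bounded the gap explicitly. We give a short self-contained proof of their
theorem under the same assumptions. The idea is to divide the partition
function by that of an independent set of pinned sites before applying
Jensen's inequality. The resulting bound holds in every finite volume and for
any law of the field. For $d=2$ it removes a logarithmic loss from the
original estimate.
\end{abstract}

\section{The model}

We use the setting of \cite{CM}. Let $\Lambda\subset\Z^d$ be a finite set with
$N=|\Lambda|\geq1$ sites. A field $\varphi\in\R^\Lambda$, extended by zero
outside $\Lambda$, has energy
\begin{equation}\label{eq:H}
\calH_\Lambda(\varphi)
=\frac1{4d}\sum_{\substack{\{x,y\}\cap\Lambda\neq\varnothing\\ x\sim y}}
(\varphi_x-\varphi_y)^2
=\frac12\langle\varphi,(I-P)\varphi\rangle ,
\end{equation}
where $P$ is the transition matrix of the simple random walk, restricted to
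$\Lambda$. Fix $a,b>0$ and $h\in\R$. The set of pinned sites is
$\calA=\{x\in\Lambda:|\varphi_x|\leq a\}$, and the partition function is
\[
Z^\ee_\Lambda=\int_{\R^\Lambda}
\exp\Big(-\calH_\Lambda(\varphi)+\sum_{x\in\calA}(be_x+h)\Big)\,d\varphi .
\]
An inverse temperature can be absorbed into $a,b,h$, so we omit it. The
environment $\ee=(e_x)_{x\in\Z^d}$ is i.i.d., and throughout we assume only
that
\[
\E e_0=0,\qquad \Var(e_0)=1,\qquad \ell:=\log\E e^{be_0+h}<\infty .
\]
The variables $\gamma_x:=\exp(be_x+h-\ell)$ are positive and non-constant, with
mean $1$. We write $Z^0_\Lambda$ for the partition function without potential
and $\mu^0_\Lambda$ for the corresponding Gaussian probability measure. Then
\begin{equation}\label{eq:Z}
\frac{Z^\ee_\Lambda}{Z^0_\Lambda}
=\mu^0_\Lambda\Big(e^{\ell|\calA|}\prod_{x\in\calA}\gamma_x\Big).
\end{equation}

The purpose of this note is to reprove the main result of \cite{CM},
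Theorem 2.5 of that paper, including both quantitative bounds. No result of
\cite{CM} is used, and neither is any correlation inequality or stochastic
domination.

\section{Results}

The quenched and annealed free energies in $\Lambda$ are
\[
\fq_\Lambda=\frac1N\log\frac{Z^\ee_\Lambda}{Z^0_\Lambda},\qquad
\fa_\Lambda=\frac1N\log\frac{\E Z^\ee_\Lambda}{Z^0_\Lambda}.
\]
By \eqref{eq:Z} we have $\fa_\Lambda=F(\ell)$, where
\[
F(s):=\frac1N\log\mu^0_\Lambda\big(e^{s|\calA|}\big).
\]
The function $F$ is convex and non-decreasing, with $F(0)=0$ and $F(s)\leq s$
for $s\geq0$. In particular, the annealed free energy can be positive only if
$\ell>0$. All proofs are given in Section \ref{sec:proofs}.

\subsection{Existence of the free energy}

The following known statement \cite[Theorem 2.1]{CM} only serves to define
$\fq$ and $\fa$. We include a proof to keep the note self-contained.

\begin{proposition}\label{prop:limit}
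Let $d\geq2$ and $\Lambda_n=\{0,\dots,n-1\}^d$. The limits
$\fq:=\lim_n\E\fq_{\Lambda_n}$ and $\fa:=\lim_n\fa_{\Lambda_n}$ exist in $\R$,
and $\fq_{\Lambda_n}\to\fq$ almost surely and in $L^2$.
\end{proposition}

\subsection{Strict inequality between quenched and annealed free energies}

For $\lambda\in(0,1)$ put
\[
\psi(\lambda):=\E\log(\lambda\gamma_0+1-\lambda).
\]
Since $\gamma_0$ has mean $1$ and is not constant, the strict Jensen
inequality gives $\psi(\lambda)<0$. Everything rests on the next bound.

\begin{theorem}\label{thm:finite}
Let $\ell>0$. For every finite $\Lambda$,
\[
\E\fq_\Lambda-\fa_\Lambda\leq\psi(\lambda)
\qquad\text{whenever}\qquad 0<\lambda\leq\frac{\fa_\Lambda}{1+\ell}.
\]
This remains true if $\mu^0_\Lambda$ is replaced in \eqref{eq:Z} by any
probability law on the subsets $\calA$ of $\Lambda$.
\end{theorem}

From it we deduce the theorem of Coquille and Mi\l{}o\'s.

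\begin{theorem}\label{thm:main}
Let $d\geq2$. If $\fa>0$, then $\fq<\fa$. Moreover, for every $\ell>0$:
\begin{enumerate}
\item[(a)] If $d\geq3$, then
\[
\fq-\fa\leq\psi(\lambda),\qquad \lambda=\frac{C_1\ell}{1+C_1\ell},
\]
where $C_1>0$ depends only on $a$.
\item[(b)] If $d=2$, then
\[
\fq-\fa\leq\psi(\lambda)\qquad\text{and}\qquad
\fq-\fa\leq\psi\Big(\frac{\lambda}{|\log\lambda|}\Big)
\]
for some $\lambda=\lambda(\ell)\in(0,1/e]$ which equals
$C_2\ell/\sqrt{|\log\ell|}$ for small $\ell$, where $C_2>0$ depends only
on $a$.
\end{enumerate}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item The second bound in (b) is the one in \cite{CM}. The first is stronger,
because $\psi$ is concave and negative with $\psi(0+)=0$, hence decreasing.
\item Our estimates are uniform in $\Lambda$. Theorem \ref{thm:main} therefore
holds along any sequence of volumes for which $\E\fq_\Lambda$ and $\fa_\Lambda$
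converge, and in particular along those considered in \cite{CM}.
\end{enumerate}
\end{rem}

\section{Related results and open problems}

\subsection{Known results about the homogeneous model}

As $\ell\downarrow0$, the free energy $\fa$ is of order $\ell$ for $d\geq3$ and
of order $\ell/\sqrt{|\log\ell|}$ for $d=2$; see \cite[Fact 2.4]{CM},
\cite[Section 2.3]{GL18} and \cite{La15}. To make $\lambda$ explicit in
Theorem \ref{thm:main} we need only crude lower bounds, which we prove below.
We claim no novelty for them. The linear bound for $d\geq3$ is argued as in
\cite[Section 2.3]{GL18}. For $d=2$ we compare with a massive field, a standard
device also used for this model in \cite{La15}.

\subsection{Known results about disordered models}

The only previous proof of Theorem \ref{thm:main} known to us is that of
\cite{CM}. It expands the annealed measure over sets of pinned sites and
invokes the comparison with Bernoulli measures due to Bolthausen and Velenik
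\cite{BV}. It then symmetrizes by a random permutation and estimates binomial
weights. Finally it controls a random maximum by truncation and Hoeffding's
inequality. None of these steps is needed here. The idea of comparing with an
independent set of pinned sites, and hence the function $\psi$, does come from
\cite{CM}.

The quenched critical behavior was later studied by Giacomin and Lacoin
\cite{GL18,GL19} for $d\geq3$ and by Lacoin \cite{La15} for $d=2$. The result
closest to Theorem \ref{thm:finite} is \cite[Proposition 2.3]{GL19}, which
states that for any law of $\calA$
\[
\E\fq_\Lambda\leq\max_{\rho\in[0,1]}\E\log\big(\rho e^{\ell}\gamma_0+1-\rho\big).
\]
For $d\geq3$ this is asymptotically sharp as $\ell\downarrow0$ at fixed $b$.
It does not involve $\fa$, however. Its right-hand side is at least $h$, which
exceeds $\fa$ when $b$ is small and $\ell>0$ is fixed.

Subtracting a function of the environment from $\log Z^\ee_\Lambda$ before using
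Jensen's inequality is Morita's constrained annealing \cite{Mo}. Caravenna and
Giacomin \cite{CG} showed that local corrections of this kind cannot improve the
annealed bound on the critical curve. We use one only to improve the value of
the free energy. The quantities $u$ and $v$ below are familiar from the
optimality conditions for log-optimal investment \cite{BC}. What we add is the
choice of the correction, and the observation that convexity of $F$ alone pays
for it.

\subsection{Open problems}

\begin{itemize}
\item \textbf{Strong pinning.} In Theorem \ref{thm:main}(a), $1-\lambda$ is of
order $1/\ell$ for large $\ell$. Can it be taken exponentially small?
\item \textbf{Correlated environments.} Independence enters Theorem
\ref{thm:finite} only through the factorization \eqref{eq:morita}. Is there an
analogous bound for finitely dependent environments?
\end{itemize}

\section{Proofs}\label{sec:proofs}

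\subsection{Proof of Proposition \ref{prop:limit}}

This is a superadditivity argument. For disjoint finite sets $U$ and $V$,
\eqref{eq:H} and Jensen's inequality give
\[
\frac{Z^\ee_{U\cup V}}{Z^\ee_UZ^\ee_V}
=\Big\langle\exp\Big(\frac1{2d}
\sum_{\substack{x\in U,\ y\in V\\ x\sim y}}\varphi_x\varphi_y\Big)\Big\rangle
\geq1 .
\]
Here $\langle\cdot\rangle$ is the product of the pinning measures in $U$ and in
$V$. Both are invariant under $\varphi\mapsto-\varphi$, so the exponent has mean
zero. Thus $S(\Lambda):=\E\log Z^\ee_\Lambda$ is superadditive and translation
invariant.

We also have $|S(\Lambda)-\log Z^0_\Lambda|\leq N\,\E|be_0+h|$. Keeping in
$\calH_\Lambda$ only the edges $\{x,x-(1,0,\dots,0)\}$ with $x\in\Lambda$ gives
$Z^0_\Lambda\leq(4\pi d)^{N/2}$. Hence $S(\Lambda)/N$ is finite and uniformly
bounded above. Splitting $\Lambda_n$ into $\lfloor n/k\rfloor^d$ translates of
$\Lambda_k$ and $O(n^{d-1})$ single sites yields
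$\liminf_n n^{-d}S(\Lambda_n)\geq k^{-d}S(\Lambda_k)$ for every $k$. So
$n^{-d}S(\Lambda_n)$ converges. The same argument applies to the constant
potentials $0$ and $\ell$, that is, to $Z^0_\Lambda$ and $\E Z^\ee_\Lambda$.
Therefore $\fq$ and $\fa$ exist.

The Efron--Stein inequality \cite{St} states that a square-integrable function
$X$ of independent variables satisfies
$\Var X\leq\frac12\sum_i\E(X-X^{(i)})^2$, where $X^{(i)}$ is obtained by
resampling the $i$-th variable. Since $\fq_\Lambda$ is $(b/N)$-Lipschitz in each
$e_x$, we get $\Var\fq_{\Lambda_n}\leq b^2n^{-d}$. This is summable for
$d\geq2$, so $\fq_{\Lambda_n}\to\fq$ in $L^2$ and almost surely.\qed

\subsection{Proof of Theorem \ref{thm:finite}}

Write $f=\fa_\Lambda=F(\ell)$. Since $f\leq\ell$, the hypothesis gives
\begin{equation}\label{eq:lambda}
\lambda\leq\frac f\ell\qquad\text{and}\qquad\lambda\leq\frac f{1+f}<1 .
\end{equation}
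Put $g_x=\lambda\gamma_x+1-\lambda$ and
\[
u=\E\frac{\gamma_0}{g_0},\qquad v=\E\frac1{g_0},\qquad t=\log\frac vu .
\]
Then $\lambda u+(1-\lambda)v=1$. Also $v\geq1/\E g_0=1$, so $0<u\leq1$ and
$t\geq0$.

Divide \eqref{eq:Z} by $\prod_{x\in\Lambda}g_x$. When we average over the
environment, each pinned site contributes $e^\ell u$ and each other site
contributes $v$. By Jensen's inequality,
\begin{align}
\E\fq_\Lambda-\psi(\lambda)
&=\frac1N\,\E\log\frac{Z^\ee_\Lambda/Z^0_\Lambda}{\prod_{x\in\Lambda}g_x}
\notag\\
&\leq\frac1N\log\mu^0_\Lambda\Big((e^\ell u)^{|\calA|}\,v^{N-|\calA|}\Big)
=\log v+F(\ell-t).\label{eq:morita}
\end{align}
It remains to check that $\log v+F(\ell-t)\leq f$.

If $t\geq\ell$, then $F(\ell-t)\leq0$, while $v\leq1/(1-\lambda)\leq1+f\leq e^f$
by \eqref{eq:lambda}.

If $t<\ell$, then convexity of $F$ and \eqref{eq:lambda} give
$F(\ell-t)\leq(1-t/\ell)f\leq f-\lambda t$, while concavity of the logarithm
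gives
\[
\log v-\lambda t=\lambda\log u+(1-\lambda)\log v
\leq\log\big(\lambda u+(1-\lambda)v\big)=0 .
\]
This settles both cases. No property of the law of $\calA$ was used.\qed

\subsection{Proof of Theorem \ref{thm:main}}

If $\fa>0$, then $\ell>0$. Fix $\lambda$ with $0<\lambda<\fa/(1+\ell)$. Theorem
\ref{thm:finite} applies in $\Lambda_n$ for all large $n$, and so
$\fq-\fa\leq\psi(\lambda)<0$. This is the strict inequality.

For (a) and (b) it suffices to check that the stated arguments of $\psi$ are at
most $f/(1+\ell)$, where $f=\fa_\Lambda$ and $\Lambda$ is arbitrary. We use two
elementary facts about Gaussian variables.

First, for $m\geq0$ let $\nu_m$ be the probability measure proportional to
$e^{-m\|\varphi\|^2/2}\mu^0_\Lambda(d\varphi)$, where
$\|\varphi\|^2=\sum_x\varphi_x^2$. By \eqref{eq:H} it is centered Gaussian with
covariance $((1+m)I-P)^{-1}=\sum_{k\geq0}(1+m)^{-k-1}P^k$. Hence
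\begin{equation}\label{eq:var}
\nu_m(\varphi_x^2)\leq\sum_{k\geq0}(1+m)^{-k-1}q_k ,
\end{equation}
where $q_k$ is the probability that the simple random walk on $\Z^d$ is at its
starting point at time $k$.

Second, let $X$ be a centered Gaussian variable of variance at most $\sigma^2$,
where $\sigma\geq1$. Comparing with variance exactly $\sigma^2$ and bounding the
density on $[-a,a]$ from below, we get
\begin{equation}\label{eq:ball}
\mathbb P(|X|\leq a)\geq\frac\kappa\sigma,\qquad
\kappa:=\frac{2a\,e^{-a^2}}{\sqrt{2\pi}} .
\end{equation}

\paragraph{Case $d\geq3$.}
By \eqref{eq:var}, the variances under $\mu^0_\Lambda$ are at most
$G_d:=\sum_kq_k\in[1,\infty)$. In fact $G_d\leq G_3$, which makes $C_1$
independent of $d$. Indeed, $G_d$ is the average of
$(1-\frac1d\sum_i\cos\theta_i)^{-1}$ over $\theta\in[-\pi,\pi]^d$; the mean of
the $d$ cosines is the average of their means over all triples of indices; and
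$s\mapsto(1-s)^{-1}$ is convex.

Put $\sigma^2=G_3$ and $p=\kappa/\sigma\in(0,1]$. We claim that
\begin{equation}\label{eq:lower3}
f\geq p\ell\qquad\text{and}\qquad f\geq\ell+\log p .
\end{equation}
The first bound follows from Jensen's inequality and \eqref{eq:ball}. For the
second, the covariance matrix of $\mu^0_\Lambda$ has trace at most $N\sigma^2$,
hence determinant at most $\sigma^{2N}$. On the cube $[-a,a]^\Lambda$ we have
$\calH_\Lambda(\varphi)\leq\|\varphi\|^2\leq a^2N$. Therefore
\[
\mu^0_\Lambda(\calA=\Lambda)\geq(2a)^N(2\pi\sigma^2)^{-N/2}e^{-a^2N}=p^N ,
\]
so $e^{Nf}\geq e^{\ell N}p^N$, as claimed.

Set $C_1=p/(1-\log p)$. By \eqref{eq:lower3} we have
$f/(1+\ell-f)\geq C_1\ell$, which is equivalent to
\[
\frac f{1+\ell}\geq\frac{C_1\ell}{1+C_1\ell}.
\]
This proves (a).\qed

\paragraph{Case $d=2$.}
Here $q_k\leq1/(k+1)$, because $q_k=0$ for odd $k$ and
\[
q_{2j}=\Big(4^{-j}\binom{2j}j\Big)^2=\prod_{i=1}^j\Big(\frac{2i-1}{2i}\Big)^2
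\leq\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}.
\]
So \eqref{eq:var} gives $\nu_m(\varphi_x^2)\leq\log(1+1/m)$ for $m>0$. Put
$\sigma^2=1+\log(1+1/m)$. Differentiating with respect to the mass,
\[
\log\mu^0_\Lambda\big(e^{-m\|\varphi\|^2/2}\big)
=-\frac12\int_0^m\nu_s\big(\|\varphi\|^2\big)\,ds
\geq-\frac N2\int_0^m\log\Big(1+\frac1s\Big)\,ds\geq-\frac{Nm\sigma^2}2 .
\]
Moreover,
\[
e^{Nf}\geq\mu^0_\Lambda\big(e^{\ell|\calA|-m\|\varphi\|^2/2}\big)
=\mu^0_\Lambda\big(e^{-m\|\varphi\|^2/2}\big)\,\nu_m\big(e^{\ell|\calA|}\big).
\]
Applying Jensen's inequality and \eqref{eq:ball} to the last factor, we obtain
\[
f\geq\frac{\kappa\ell}\sigma-\frac{m\sigma^2}2 .
\]
Take $m=\ell^2$. As $\ell\downarrow0$ we have $\sigma^2\sim2|\log\ell|$, and the
second term is negligible compared with the first. Hence there is
$\ell_0=\ell_0(a)\in(0,1/e]$ such that, with $C_2=\kappa/2$,
\[
\lambda(\ell):=\frac{C_2\ell}{\sqrt{|\log\ell|}}\leq\frac f{1+\ell}
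\qquad\text{for }0<\ell\leq\ell_0 .
\]
For $\ell>\ell_0$ put $\lambda(\ell):=\lambda(\ell_0)/(1+\ell)$. This is again at
most $f/(1+\ell)$, because $f\geq F(\ell_0)\geq\lambda(\ell_0)$. Since
$F(s)\leq s$, in both ranges $\lambda\leq\ell_0\leq1/e$, and so
$\lambda/|\log\lambda|\leq\lambda$. Theorem \ref{thm:finite} now gives both
bounds in (b).\qed

\end{document}
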